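\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{definition}[proposition]{Definition}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{corollary}[proposition]{Corollary}
\numberwithin{equation}{section}
\newcommand\eps{\epsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\mass}{\mathbf{mass}}
\DeclareMathOperator\vol{vol}
\DeclareMathOperator\conv{conv}
\DeclareMathOperator\diam{diam}

\begin{document}
\title{Unbounded Monge-Amp\`ere functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A function is Monge-Amp\`ere if the graph of its differential can be completed to a Lagrangian integral cycle of locally finite mass. We show that in all sufficiently high dimensions there are Monge-Amp\`ere functions that are unbounded near every point of a set of positive measure. This answers a question of Fu. It also shows that Alexandrov's theorem on second derivatives does not extend to this class, and that a Monge-Amp\`ere function need not admit approximations of bounded mass, either smooth or piecewise linear.
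\end{abstract}
\maketitle

\section{Introduction}

\subsection{General introduction}
The area of the graph of the differential of a smooth function is comparable to the sum of the absolute integrals of all minors of its Hessian. A bound on this area has strong consequences. Fu \cite{fu11} proved that an $L^1_{loc}$ limit of smooth functions obeying such a bound is locally bounded and twice differentiable almost everywhere. Pokorn\'y and Rataj \cite{pr} showed that these limits include all differences of convex functions.

The Monge-Amp\`ere functions of Fu \cite{fu89} and Jerrard \cite{j1,j2} are defined by asking only that the graph of the differential exist as an integral current of locally finite mass, with no reference to approximation. The basic question about them is whether this alone implies any regularity. In dimensions one and two they are continuous, because their Hessians are measures. Fu \cite{fu11} asked whether they are continuous, or at least locally bounded, in higher dimensions, and conjectured that they are twice differentiable almost everywhere.

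We show that in high dimensions they need have none of these properties.

\subsection{Statement of the main theorem}
The definition rests on the following uniqueness theorem.

\begin{theorem}[\cite{fu89,j2}]\label{thm:ma}
Let $U\subset\R^n$ be open and $f\in W^{1,1}_{loc}(U)$. At most one $n$-dimensional integral current $\D(f)$ in $U\times\R^n$ has no boundary, annihilates the symplectic form, has finite mass over compact subsets of $U$, and satisfies
\begin{equation}\label{eq:horizontal}
\D(f)(\phi\,dx_1\wedge\dots\wedge dx_n)=\int_U\phi(x,\nabla f(x))\,dx
\end{equation}
for all continuous $\phi$ with compact support.
\end{theorem}

When this current exists, $f$ is called \emph{Monge-Amp\`ere} (MA) and $\D(f)$ is its \emph{gradient cycle}.

\begin{theorem}\label{thm:main}
There is an integer $n_0$ with the following property. If $n\ge n_0$ and $K\subset\R^n$ is compact and nowhere dense, then there is a compactly supported MA function on $\R^n$ that is essentially unbounded below in every neighborhood of every point of $K$.
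\end{theorem}

The function is a sum of wells with disjoint supports. Each well has a prescribed depth, yet its gradient cycle differs from $\D(0)$ by an arbitrarily small mass (Proposition \ref{prop:well}). Using wells of depth one instead gives a bounded MA function with no continuous representative.

Our $n_0$ is very large and we make no attempt to estimate it. The argument says nothing about low dimensions, or about the subclass of locally Lipschitz MA functions originally considered in \cite{fu89}.

\subsection{Some consequences}
A function is \emph{strongly approximable} if it is an $L^1_{loc}$ limit of $C^2$ functions whose gradient cycles have locally uniformly bounded mass. It is \emph{PL strongly approximable} if the same holds with piecewise linear (PL) functions. Fu and Scott \cite{fs}, building on Brehm and K\"uhnel \cite{bk}, showed that the two notions agree in the plane, and stated the conjectures that every MA function has each property. In higher dimensions, Ambrosio, Brena and Conti \cite{abc} obtained sharp PL approximations for the total variation of the Hessian, which corresponds to the minors of order one.

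\begin{corollary}\label{cor}
If $n\ge n_0$, there is an MA function on $\R^n$ that is neither strongly approximable nor PL strongly approximable, and that fails to be twice differentiable on a set of positive measure.
\end{corollary}

Indeed, take $K$ of positive measure in Theorem \ref{thm:main}. By Proposition \ref{prop:abp} below, a function that is approximable in either sense is locally bounded below.

\subsection{Outline of the paper}
If a PL well of depth one is compressed to width $a$, its faces of codimension $i$ contribute mass of order $a^{n-2i}$. So only the faces of codimension at least $n/2$ are an obstacle. Alexandrov's maximum principle prevents us from removing them by any finite construction. We remove them by an infinite one, writing the epigraph as a signed sum of polyhedra whose gradient cycles have summable masses. Section \ref{sect:cycle} shows that such a sum defines an MA function.

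The main step is Proposition \ref{prop:step}. Consider a group of facets of the graph lying over a simplex in the remaining variables. We move these facets by a small sawtooth, and decompose the result into new objects of the same kind. They are of three types. A \emph{flat} one has slopes that are nearly constant in many directions. In a \emph{fast} one the chosen facets have become less steep. A \emph{small} one gains nothing in slope, but the number of these is bounded independently of their size. The idea is that a corner of the simplex can lie on a fast facet at every height, provided that many teeth, placed on different sides of the corner, take turns in supplying that facet.

Section \ref{sect:proof} iterates this step. Objects that have become flat or fast often enough have negligible mass, and the others disappear in the limit. Iterations that lower the rank of the Hessian are familiar from convex integration, for example \cite{lmp}. There only the pointwise Hessian is controlled, whereas here we must control the whole cycle.

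\section{The gradient cycle of a polyhedral function}\label{sect:cycle}

\subsection{Construction of $\D(w)$}
Write $(x,u)$ for points of $\R^n\times\R$, and call the $u$ direction vertical. A \emph{height function} is a continuous PL function $y$ with $\partial_uy\equiv1$ or $\partial_uy\equiv-1$. It is a \emph{floor} in the first case and a \emph{ceiling} in the second.

A \emph{polyhedral function} is a polynomial with integer coefficients in the indicators of finitely many half-spaces $\{u\ge\ell(x)\}$, with $\ell$ affine. Such a function equals its limit from above, so it is determined by its values almost everywhere. We therefore ignore null sets. In this sense every Boolean combination of sets $\{y>0\}$, with $y$ a height function, has a polyhedral indicator.

Each nonconstant monomial is the indicator of the epigraph of a convex PL function, whose gradient cycle is the graph of its subdifferential. This assignment extends additively, with $\D(1)=0$, to give a Lagrangian integral cycle $\D(w)$ for every polyhedral $w$. It is the normal cycle of $w$, written in terms of slopes. We use the following standard properties (cf.\ \cite{cms,fu94,j1}).
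\begin{itemize}
\item $\D(w)$ is a finite sum of products. The first factor is the projection to $\R^n$ of a face $F$. The second is a polytope of slopes $\xi$ for which $du-\xi\cdot dx$ annihilates $F$. The multiplicity depends only on $\xi$ and on the germ of $w$ at a point of $F$.
\item Over almost every $x$, the cycle consists of the slopes of the hyperplanes across which $w(x,\cdot)$ jumps, with the jumps as multiplicities.
\item If $w$ is the indicator of the epigraph of a PL function $p$, then $\D(w)=\D(p)$. For generic $\xi$ the multiplicity is $1-\chi(L)$, where $L$ is the part of the link of $F$ in the epigraph on which $u-\xi\cdot x$ is less than its value on $F$.
\end{itemize}

\subsection{A crude bound}
Suppose that $w$ has compact support and is a sum of at most two signed indicators of sets as above. Suppose that these are described by at most $L$ height functions, each with at most $L$ affine pieces. Cut space along the zero sets of these pieces, along the hyperplanes where two pieces agree, and along up to $L$ further hyperplanes of our choice.

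Let $F$ be a cell of codimension $r$ of this arrangement, near which $w$ is not identically zero. A defining function is \emph{active} on $F$ if it vanishes there. Choose independent covectors $\xi_1,\dots,\xi_r$ among the differentials of those pieces of active functions that occur next to $F$. We call $(F,\xi_1,\dots,\xi_r)$ a \emph{face} of $w$. Its \emph{weight} is
\[
\mathcal H^{n+1-r}(F)\,|\xi_1\wedge\dots\wedge\xi_r|=\vol\Big(F+\sum_i[0,\xi_i]\Big).
\]

\begin{lemma}\label{lem:crude}
The mass of $\D(w)$ is at most $C(n,L)$ times the largest weight of a face. Suppose a linear change of coordinates $S$ differs from the identity by a map of rank at most $2$, and $\|S^{\pm1}\|\le R$. Then each weight is at most $R^4$ times the same weight computed in the new coordinates.
\end{lemma}

\begin{proof}
Near $F$, the function $w$ is a polynomial with bounded coefficients in the half-spaces given by the local pieces of the active functions. For each monomial, the slopes over $F$ lie in the convex hull of the slopes of these half-spaces. By Carath\'eodory's theorem this hull is covered by boundedly many simplices, each spanned by the slopes of independent covectors. As the covectors have vertical component $\pm1$, such a simplex has volume at most $|\xi_1\wedge\dots\wedge\xi_r|$. This proves the first claim.

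For the second, at most two singular values of $S^{\pm1}$ exceed $1$. So each of the two factors of the weight changes by at most $R^2$.
\end{proof}

\subsection{Series of polyhedral functions}

\begin{lemma}\label{lem:series}
Let $w_1,w_2,\dots$ be compactly supported polyhedral functions, all lying over one ball in $\R^n$, with $\sum\mass\,\D(w_i)<\infty$. Suppose that $f:\R^n\to\R$ satisfies
\begin{equation}\label{eq:series}
\one_{\{u>f(x)\}}=\one_{\{u>0\}}+\sum_iw_i\quad\text{a.e.}
\end{equation}
Then $f$ is MA, and $\D(f)=\D(0)+\sum\D(w_i)$.
\end{lemma}

\begin{proof}
The projection of $\{w_i\ne0\}$ to $\R^n$ has measure at most $\mass\,\D(w_i)$. By the Borel--Cantelli lemma, almost every vertical line meets only finitely many of these sets. Thus $f=\sum g_i$ a.e., where $g_i=-\int w_i\,du$ is a compactly supported PL function.

Apply $\partial\D(w_i)=0$ to the forms $\phi(x)\,\xi_j\bigwedge_{l\ne k}dx_l$. This gives
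\[
\Big|\int\partial_jg_i\,\partial_k\phi\,dx\Big|\le\mass\,\D(w_i)\,\sup|\phi|.
\]
By Poincar\'e's inequality $\|g_i\|_{W^{1,1}}\le C\,\mass\,\D(w_i)$, so $f\in W^{1,1}$.

The series $\D(0)+\sum\D(w_i)$ converges in mass. Its sum is therefore a Lagrangian integral cycle with finite mass over compact sets. Let $A_r$ be the set of $x$ over which all $w_i$ with $i>r$ vanish. Over almost every point of $A_r$, the $r$th partial sum of \eqref{eq:series} has a single jump, of size $1$, at height $f(x)$. The slope of this jump is $\nabla f(x)$ a.e., since the gradients of $f$ and of an affine function agree a.e.\ on the set where the functions agree. The sets $A_r$ exhaust $\R^n$ up to a null set, and \eqref{eq:horizontal} follows.
\end{proof}

\subsection{A lower bound for approximable functions}
The following is due to Fu \cite{fu11} for $C^2$ functions. His argument also covers the PL case.

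\begin{proposition}\label{prop:abp}
Let $p$ be $C^2$ or PL near the cube $Q=[-2,2]^n$. Suppose that $\int_Q|p|$ and the mass of $\D(p)$ over $Q$ are at most $A$. Then $p\ge-C(n,A)$ on $[-1,1]^n$.
\end{proposition}

\begin{proof}
For nonempty $I\subset\{1,\dots,n\}$ and $y\in[-2,2]^{I^c}$, let $\mu_I(y)$ be the measure of the set of $\eta\in\R^I$ such that $p(\cdot,y)-\eta\cdot x_I$ has a local minimum in $(-2,2)^I$. We claim that $\int\mu_I\,dy\le A$. In the smooth case this is the area formula for the projection $(x,\xi)\mapsto(x_{I^c},\xi_I)$.

In the PL case, for almost every $(y,\eta)$ such a minimum is strict and lies on a face of codimension $|I|$ transverse to the slice. Let $\xi$ be the slope that agrees with $dp$ along this face and has $\xi_I=\eta$. Its multiplicity is $1$, because $L$ is empty. So the area formula applies again.

By Chebyshev's inequality there is a box between $[-1,1]^n$ and $Q$ such that $|p|\le C$ at its vertices and $\mu_I\le C$ on each of its faces. Suppose that the minimum of $p$ on an $r$-dimensional face is lower by $h$ than the minimum on the boundary of that face. Then every $\eta$ with $|\eta|<h/\diam Q$ gives an interior minimum, so $h^r\le C$. Induction on $r$ finishes the proof.
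\end{proof}

\section{Cells and their modification}\label{sect:cells}

Throughout the paper
\[
k=200,\qquad M=2+65k,
\]
and $C$ denotes absolute constants. In this section $E$ is an $M$-dimensional vector space with a distinguished vector $e$. A linear form $y$ is a \emph{floor} if $y(e)=1$ and a \emph{ceiling} if $y(e)=-1$. To \emph{normalize} a form is to divide it by $|y(e)|$. All hyperplanes that occur are transverse to $e$, and we ignore them in identities between indicators. A \emph{bounded combination} is a linear combination with coefficients at most $C$ in absolute value.

\subsection{Triangulations}

\begin{lemma}\label{lem:tri}
Let $Q$ be an open convex polyhedral cone containing no line, with facet forms $y_1,\dots,y_L$. There is a constant $C(Q)$ with the following property. For every vector $e$ with all $y_i(e)\ne0$, the cone can be cut into at most $C(Q)$ simplicial cones whose facets are transverse to $e$. Their normalized facet forms are combinations of the normalized $y_i$ with coefficients at most $C(Q)$.
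\end{lemma}

\begin{proof}
Let $v_G$ range over a small closed ball in the relative interior of each nonzero face $G$, and subdivide barycentrically using these vectors. An interior wall is spanned by the $v_G$ belonging to a complete flag with one proper face omitted. Let $F$ be the face preceding the omitted one, possibly $F=0$. Let $\phi$ be the form of the wall given by the determinant. It vanishes on $F$, so it is a combination, with uniformly bounded coefficients, of those $y_i$ that vanish on $F$.

The number $\phi(e)$ is a polynomial in the $v_G$, and it is not identically zero if $e\notin\operatorname{span}F$. Indeed, by counting dimensions we can choose each $v_G$ above the omitted face outside the span of $F$, $e$ and the preceding choices. The supremum of $|\phi(e)|$ over the balls is thus a norm on the quotient by $\operatorname{span}F$. It is therefore comparable to $\max\{|y_i(e)|:y_i|_F=0\}$.

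Polynomials of bounded degree and supremum norm $1$ form a compact set. So for some choice of the $v_G$, each of the finitely many numbers $|\phi(e)|$ is at least a fixed fraction of its supremum. This choice works.
\end{proof}

The constant does not depend on $e$, and so it is unchanged by a linear change of coordinates. Every cone to which we apply the lemma belongs, after such a change, to a fixed finite list.

\subsection{Cells}

\begin{definition}
A \emph{cell} $\Delta$ consists of a sign $\varsigma=\pm1$ and a basis of normalized forms
\[
p,\ q,\ z_1,\dots,z_k,\ y_1,\dots,y_{M-k-2}.
\]
Here $p$ is a floor, $q$ is a ceiling, and the \emph{designated} forms $z_i$ are all floors or all ceilings. Put $N=p+q$ and $\rho=\varsigma\min z_i$.

The \emph{body} of $\Delta$ is the cone where all $M$ forms are positive, and $\chi_\Delta$ is $\varsigma$ times its indicator. The \emph{collar} is the set where $p$, $q$ and all $y_i$ are positive and $0<\rho<N/2M$. The \emph{territory} is the union of body and collar. We write $|\cdot|_\Delta$ for the sum of the absolute values of the $M$ forms.
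\end{definition}

Thus the collar lies just inside the designated walls of a positive cell, and just outside those of a negative cell. It is the region in which we shall be allowed to make changes.

Cells will be produced as follows. Let $Q$ be a cone in $M-k$ of the coordinates, on which a floor $\tilde p$ and a ceiling $\tilde q$ in these coordinates are positive. Let $z'_1,\dots,z'_k$ be normalized forms of one type that complete these coordinates to a basis. Subdivide $Q$ by Lemma \ref{lem:tri}.

On each simplicial cone, $\tilde p$ is a nonnegative combination of the facet forms. Evaluating at $e$, we find a floor $p'$ among them whose coefficient is at least $1/M$. Thus $p'\le M\tilde p$, and likewise there is a ceiling $q'\le M\tilde q$. Hence $\varsigma\one_{Q\cap\{\min z'_i>0\}}$ is a sum of at most $C$ terms $\chi_{\Delta'}$, where the cells $\Delta'$ have designated forms $z_i'$ and
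\begin{equation}\label{eq:convert}
N'\le M(\tilde p+\tilde q).
\end{equation}
Their collars are disjoint and lie in $Q\cap\{0<\varsigma\min z_i'<(\tilde p+\tilde q)/2\}$.

We may also subdivide a cone $Q$ in all $M$ coordinates, choose $p',q'$ in the same way, and designate any $k$ of the other forms that are of one type. This gives positive cells whose territories are disjoint and lie in $Q$. We call these cells \emph{solid}.

\begin{proposition}\label{prop:step}
Let $\sigma$ be the reciprocal of a sufficiently large integer, and let $\Delta$ be a cell. There is a piecewise linear, discontinuous function $b$ on $E$, vanishing outside the collar of $\Delta$. There are also finitely many cells $\Delta'$, the \emph{children} of $\Delta$, each with a linear form $\beta'$. They have the following properties.
\begin{enumerate}
\item In the direction $e$, the function $b$ has only upward jumps and has slope at least $-\frac12$. Moreover $|b|\le C\sigma^5N$ on the collar.
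\item For every function $H:\R\to\R$ and every $t\in\R$,
\[
\chi_\Delta H(t)+H(t+b)-H(t)=\sum_{\Delta'}\chi_{\Delta'}H(t+\beta').
\]
\item The collars of the children are disjoint and lie in the collar of $\Delta$, and $b=\beta'$ on the collar of $\Delta'$. The territory of $\Delta'$ lies in that of $\Delta$, and on it $N'\le C\sigma^2N$ and $|\beta'|\le C\sigma^5N$.
\item The forms of $\Delta'$, and $\beta'$, are bounded combinations of the forms of $\Delta$. There are at most $C\sigma^{-5}$ children, each of one of three types.
\begin{itemize}
\item \emph{Small:} $\beta'=0$, and $|\cdot|_{\Delta'}\le C\sigma|\cdot|_\Delta$ on the territory of $\Delta'$. There are at most $C$ small children.
\item \emph{Flat:} $\beta'(e)\in\{0,-\frac12\}$, and there are $k$ forms of $\Delta$ whose coefficients in all forms of $\Delta'$ are at most $C\sigma$.
\item \emph{Fast:} $\beta'(e)=15$.
\end{itemize}
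\end{enumerate}
\end{proposition}

\subsection{Thin cells}
The small children will come from the next lemma. Define the \emph{wide collar} of a cell like its collar, with $2N/\sigma$ in place of $N/2M$.

\begin{lemma}\label{lem:taper}
For small $\sigma$ and any cell $\Delta$, the function $\chi_\Delta$ is a sum of at most $C$ terms $\chi_{\Delta'}$ with the following properties. The collars of the $\Delta'$ are disjoint and lie in the wide collar of $\Delta$. Their territories lie in the union of the body and the wide collar. Their forms are bounded combinations of those of $\Delta$, and on their territories
\[
N'\le MN,\qquad |\cdot|_{\Delta'}\le C\big(\sigma|\cdot|_\Delta+N/\sigma\big).
\]
\end{lemma}

\begin{proof}
On the set where $p$, $q$ and all $y_i$ are positive,
\[
\chi_\Delta=\varsigma\one_{\{\min z_i>\varsigma p/\sigma\}}+\one_{\{0<\rho<p/\sigma\}}.
\]
Cut both sets along the hyperplanes $y_i=p/\sigma$, and cut the second also along $z_i=0$ and $z_i=\pm p/\sigma$. In the coordinates $p,q,\sigma y_i,\sigma z_i$ the resulting cones are independent of $\sigma$.

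Convert the first set into cells, designating the normalizations of $z_i-\varsigma p/\sigma$. Convert the second into solid cells. In both cases take $\tilde p=p$ and $\tilde q=q$. The normalizing factor is at most $2/\sigma$, so the collars of the first group lie in $\{p/\sigma<\rho<2N/\sigma\}$.

The normalization of $y_i-p/\sigma$ is at most $2(\sigma|y_i|+p)$ in absolute value, and similarly for $z_i\pm p/\sigma$. The form $y_i$ or $z_i$ itself occurs as a facet only of cones on which its absolute value is at most $p/\sigma$. The last estimate follows.
\end{proof}

\subsection{Proof of Proposition \ref{prop:step}}
Replacing $e$ by $-e$ interchanges floors and ceilings. If $b,\beta'$ work for $-e$, then $-b,-\beta'$ work for $e$. We may therefore assume that at least $32k$ of the $64k$ forms $y_i$ are floors. Choose disjoint blocks $B_0,\dots,B_{31}$ of $k$ floors each among the $y_i$. Below, $y$ stands for any of the $y_i$.

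All sets will be cones in $\{N>0\}$ and all functions will be homogeneous of degree one. So we describe them on the hyperplane $N=1$, which is parallel to $e$. There $p$ serves as a time variable. Put
\[
\delta=\sigma^5,\qquad s=\sigma^4,\qquad s_0=\sigma^2.
\]
Let $s(y)=s_0$ for $y\in B_0$, and $s(y)=s$ otherwise. Define
\begin{align*}
P&=\{0<p<1,\ \text{all } y>0\},\\
P''&=P\cap\{y>s\text{ for all }y\notin B_0\},\\
P'&=P\cap\{\text{all }y>s(y)\}.
\end{align*}
Let $I_i$ be the slab $\{i\delta<p<(i+1)\delta\}$, and let $O(c)=\{\min z_j>\varsigma c\}$. For either sign $\varsigma$ we have
\begin{equation}\label{eq:shift}
\varsigma\one_{O(c)}=\varsigma\one_{O(c')}+\one_{\{c<\rho<c'\}}\qquad(c<c').
\end{equation}

\smallskip\noindent\emph{The teeth.}
For $30\le i<1/\delta$, choose $a(i)\in\{1,\dots,31\}$ congruent to $i$ modulo $31$, and put
\[
r_i=\frac p\delta-(i-30),\qquad \ell_i=\frac12+\frac{r_i}{124},\qquad \theta_i=s\Big(3-\frac{r_i}{31}\Big).
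\]
The \emph{tooth} $T_i$ is defined by the following conditions:
\begin{itemize}
\item $0<r_i<31$;
\item $y>\ell_is(y)$ for each floor $y$, and $y>s(y)$ for each ceiling $y$;
\item $\rho>\ell_is$ if $\rho$ increases in the direction $e$, and $\rho>s$ if it decreases;
\item $\rho<\theta_i$ and $\min_{B_{a(i)}}y<s$.
\end{itemize}
The tooth occupies $31$ consecutive slabs, of which $I_i$ is the last. On it $\frac12<\ell_i<\frac34$ and $2s<\theta_i<3s$. The union $T$ of the teeth satisfies
\begin{equation}\label{eq:T}
T\subset(P\setminus P'')\cap\{s/2<\rho<3s\}\cap\{\min\nolimits_{B_0}y>s_0/2\}.
\end{equation}

Call the walls that involve $\ell_i$ or $\theta_i$ \emph{soft}. They move at speed at least $1/(124\sigma)$. Hence the normalized form of a soft wall has coefficient at most $C\sigma$ on its variable $y$ or $z_j$, and bounded coefficients on $p,q$. It also follows that, as a point moves in the direction $e$, each inequality defining $T_i$ other than $r_i>0$ can change only from true to false.

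Let $W_i$ be the part of $T_i\cap I_i$ where $\rho>s$ and $y>s$ for all $y\notin B_0\cup B_{a(i)}$. Any other tooth that meets $I_i$ has a different value of $a$, so $W_i$ meets no other tooth. Let $W_i^+$ be the part of $W_i$ where $\min_{B_0}y>s_0$, and let $W_i^-$ be the rest. Put
\[
d_i=\begin{cases}
\delta r_i/2&\text{on }T_i\setminus W_i,\\
15\delta(31-r_i)&\text{on }W_i^-,\\
0&\text{elsewhere},
\end{cases}
\qquad\qquad b=-\max_id_i.
\]

A line in the direction $e$ can enter $T_i$ only at $r_i=0$, where $d_i$ is continuous. Inside $T_i$ it can pass only from $T_i\setminus W_i$ into $W_i$, and from $W_i^-$ into $W_i^+$. Since $15\delta(31-r_i)\le\delta r_i/2$ for $r_i\ge30$, all jumps of $d_i$ are downward. Its slopes are $\frac12$, $-15$ and $0$. This proves (1).

\smallskip\noindent\emph{The decomposition.}
Let $K_i=P'\cap I_i\cap\{s<\rho<\theta_i\}$. By \eqref{eq:shift},
\[
\chi_\Delta=\Theta+\sum_{i\ge30}\Big(\varsigma\one_{O(\theta_i)\cap P'\cap I_i}+\one_{K_i}\Big),
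\]
where
\begin{align*}
\Theta={}&\varsigma\one_{O(4s)\cap(P\setminus P')}+\varsigma\one_{O(s)\cap P'\cap\{p<30\delta\}}+\one_{\{0<\rho<4s\}\cap(P\setminus P'')}\\
&+\one_{\{0<\rho<4s\}\cap(P''\setminus P')}+\one_{\{0<\rho<s\}\cap P'}.
\end{align*}
Since $\{b\ne0\}=T\setminus\bigcup W_i^+$, we get
\begin{equation}\label{eq:base}
\chi_\Delta-\one_{\{b\ne0\}}=\Theta+\sum_{i\ge30}\varsigma\one_{O(\theta_i)\cap P'\cap I_i}+\sum_{i\ge30}\one_{K_i\cup W_i^+}-\one_T.
\end{equation}
We convert the right side into children with $\beta'=0$, and the set $\{b\ne0\}$ into solid children on which $b$ equals a linear form $\beta'$. Then (2) holds.

\smallskip\noindent\emph{Small children.}
Cut the five sets in $\Theta$ into convex pieces along the walls used to define them, except that we do not cut the first two in the variables $z_j$, nor the third in the variables $B_0$. On each piece one of the cut variables, or $p$, is confined to an interval of length at most $s_0$. For the third set we can take this length to be $s$. Use the two ends of this interval as $\tilde p,\tilde q$.

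Convert the pieces into cells. For the first two sets designate the forms $z_j-4\varsigma sN$ and $z_j-\varsigma sN$ respectively. For the third designate $B_0$. For the last two use solid cells. By \eqref{eq:convert} and the smallness of $\sigma$, the wide collars lie respectively in
\begin{gather*}
(P\setminus P')\cap\{4s<\rho<1/2M\},\qquad P'\cap\{p<30\delta,\ s<\rho<1/2M\},\\
(P\setminus P'')\cap\{0<\rho<4s,\ \min\nolimits_{B_0}y<s_0/4\},
\end{gather*}
and in the last two sets themselves. These five regions are disjoint, and by \eqref{eq:T} they miss $T$. Now apply Lemma \ref{lem:taper} to each cell. Since $N'\le M\sigma^2N$ for these cells, the outcome is a bounded number of small children.

\smallskip\noindent\emph{Flat and fast children.}
The remaining sets are treated one slab $I_i$ at a time, with $\tilde p,\tilde q$ the two walls of the slab, so that $\tilde p+\tilde q=\delta N$. In the coordinates $N$, $\tilde p/\delta$, $y/s(y)$, $z_j/s$, all cones below come from a fixed finite list. So each slab yields at most $C$ children.

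(a) Convert $\varsigma\one_{O(\theta_i)\cap P'\cap I_i}$, designating the soft walls $z_j=\varsigma\theta_i$. These children are flat in the variables $z_j$. The normalizing factor is at most $2s/(31\delta)$, so their collars lie in $P'\cap I_i\cap\{\theta_i<\rho<4s\}$.

(b) The set $K_i\cup W_i^+$ is defined by the same conditions as $K_i$, except that $y>s$ is replaced by $y>\ell_is$ for $y\in B_{a(i)}$. Thus all of its walls in these variables are soft. Cut it into convex pieces in the variables $z_j$ and convert these into solid cells. They are flat in the variables $B_{a(i)}$.

(c) Cut the slab along all walls of the sets $T_{i'}$ and $W_i$ in the variables other than $B_0$. Over each resulting convex piece $Q$, the set $T$ is empty or has the form $\{\min_{B_0}y>\ell_{i'}s_0\}$, where $T_{i'}$ is the latest tooth present over $Q$. Convert $-\one_T$ into negative cells, designating these soft walls. These children are flat in the variables $B_0$. The normalizing factor is at most $s_0/(124\delta)$, so their collars lie over $Q$ in
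\[
\{\ell_{i'}s_0-s_0/8<\min\nolimits_{B_0}y<\ell_{i'}s_0\}.
\]
In particular the collars lie outside $T$, and inside $(P\setminus P'')\cap\{s/2<\rho<3s\}$ and $\{\min_{B_0}y>s_0/4\}$.

(d) Use the same pieces $Q$, and cut also along the soft walls in the variables $B_0$. The set $T\setminus\bigcup W_{i'}$ is a union of the resulting convex pieces. On each of them $b=-\delta r_{i'}/2$ for a single $i'$. Convert them into solid cells. These are flat in the variables $B_0$, with $\beta'(e)=-\frac12$.

(e) Cut $W_i^-$ into convex pieces and convert them into solid cells. These are fast.

The collars listed above are pairwise disjoint and lie in the collar of $\Delta$. On those with $\beta'=0$ we have $b=0$. The remaining assertions of (3) and (4) follow from \eqref{eq:convert} and Lemma \ref{lem:tri}. \qed

\section{Proof of Theorem \ref{thm:main}}\label{sect:proof}

Write $\|x\|=\max|x_i|$. The theorem will follow from the next statement.

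\begin{proposition}\label{prop:well}
If $n$ is sufficiently large, then for every $\eta>0$ there is a function $g:\R^n\to[-1,0]$, equal to $-1$ near $0$, such that
\[
\one_{\{u>g(x)\}}=\one_{\{u>0\}}+\sum_iw_i\quad\text{a.e.},\qquad\sum_i\mass\,\D(w_i)<\eta.
\]
Here the $w_i$ are polyhedral functions supported in $\{\|x\|\le\eta,\ -1\le u\le0\}$.
\end{proposition}

Put
\[
m=M-2,\qquad\nu=\lfloor n/4\rfloor,\qquad\sigma=2^{-\lfloor n/100\rfloor}.
\]
Then $4^\nu$ and $\sigma^{-50}$ agree up to an absolute factor. We fix $n\ge12m$ so large that $\sigma$ is small compared with all the absolute constants below. We write $C_n$ for constants depending only on $n$. Let $G_0$ be a large integer, and put $\eps=\sigma^{G_0}$.

\subsection{A first decomposition}
Divide $\{1<u<2\}$ into slabs $\{u_0<u<u_0+\eps^2\}$. In such a slab put
\[
\kappa(u)=u_0-2\eps+(u-u_0)/\eps.
\]
Call $x_i$ \emph{far} if $|x_i|<\kappa(u)$ and \emph{near} otherwise. A \emph{chamber} is the part of a slab on which the set of near variables and their signs are fixed. There are at most $3^n\eps^{-2}$ chambers. On a chamber with $j$ far variables put
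\[
h=u_0+\frac{u-u_0}2+\frac{j\eps^2}{4n}.
\]
Along a vertical line $h$ increases, and it jumps up by at least $\eps^2/4n$ whenever the line enters a new chamber. Our first approximation to the well is the epigraph
\[
\{u>2\}\cup\{1<u<2,\ \|x\|<h\}.
\]

A chamber with fewer than $m+\nu$ near variables is called \emph{harmless} and is left unchanged. In any other chamber, after permuting and reflecting coordinates, write $x=(x',x'',x''')$. Here $x'\in\R^m$ and $x''\in\R^\nu$ consist of positive near variables. Extend $h$ and $\kappa$ as affine functions of $u$. The part of the epigraph in this chamber has indicator
\begin{equation}\label{eq:chamber}
\one_\Pi\cdot\one_{\{\max x_i''<h+B\}}\cdot\omega,\qquad\text{with }B=0,
\end{equation}
where
\[
\Pi=\{u_0<u<u_0+\eps^2,\ \kappa<x'_i<h\text{ for all }i\}.
\]
The factor $\omega$ is the indicator of the remaining conditions. These are $x_i''>\kappa$ for all $i$, and $|x'''_i|<\kappa$ or $\kappa<\pm x_i'''<h$ for each variable in $x'''$.

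We shall change $B$ in each such chamber, keeping it zero outside $\Pi$ and maintaining that
\begin{equation}\label{eq:monotone}
|B|<\eps^2/8n,\qquad h+B\text{ increases along vertical lines}.
\end{equation}
Because of the jumps of $h$, the total set then remains an epigraph.

\subsection{The iteration}
Fix a chamber that is not harmless. A \emph{piece} consists of a cell $\Delta$ whose $M$ forms are identified with height functions of the same type on $\R^{n+1}$, together with floors
\[
v_i=\lambda(h+B_\Delta-x_i''),\qquad i=1,\dots,\nu.
\]
Here $\lambda>0$ is a constant and $B_\Delta$ is PL. The identification is a map $\R^{n+1}\to E$ that carries vertical lines at unit speed to lines in the direction $e$. We use it to regard all sets and functions on $E$ as living on $\R^{n+1}$. The \emph{value} of the piece is the polyhedral function $\chi_\Delta\one_{\{\min v_i>0\}}\,\omega$.

At each moment we have finitely many current pieces and finitely many \emph{retired} polyhedral functions. The collars of the current pieces are disjoint, and $B=B_\Delta$ on the collar of $\Delta$. The function \eqref{eq:chamber} is the sum of the retired functions and the values of the current pieces.

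To begin, use the forms $p=u-u_0$, $q=u_0+\eps^2-u$ and $y_i=2(h-x_i')$. After rescaling $p$ and $q$, the set $\Pi$ is given by the fixed cone $\{p,q>0,\ 0<y_i<p+q\}$. Convert this cone into solid cells, and give them $\lambda=2$ and $B_\Delta=0$. Their forms are affine in $(x',u)$, with gradients at most $C$ and values at most $C\eps$ on $\Pi$. They have $N\le M\eps^2$.

A \emph{step} applies Proposition \ref{prop:step} to a piece, with $H=\one_{(0,\infty)}$ and $t=\min v_i$. We replace $B$ by $B+b/\lambda$, and we replace the piece by its children, with
\[
v_i'=\frac{v_i+\beta'}{1+\beta'(e)},\qquad\lambda'=\frac\lambda{1+\beta'(e)}.
\]
By (2) and (3), the properties above persist. By (1), $h+B$ still increases along vertical lines. Down a line of descent, $N$ shrinks by a factor $C\sigma^2$ at each step, while $1/\lambda$ grows by at most $16$. Hence $|B|\le C\sigma^5\eps^2$, which gives \eqref{eq:monotone}. The same bound holds for $B_\Delta$ on the territory of $\Delta$.

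\smallskip\noindent\emph{Stages.}
The steps are grouped into stages $t=0,1,\dots$. In stage $t$ we write
\[
G=2^tG_0,\qquad\Lambda=\sigma^{120G}.
\]
The pieces present at the start of a stage are its \emph{roots}. We apply steps repeatedly, and call a descendant \emph{terminal} as soon as its line of descent from the root contains $G$ flat, $G$ fast or $500G$ small steps.

Counting all stages up to $t$, a line of descent has at most $CG$ steps, of which at most $2G$ are flat and at most $2G$ are fast. Call a quantity \emph{tame} if it is at most $C^G$. Our choice of $n$ makes each tame quantity below at most $\sigma^{-G}$. Products of the coefficient matrices of the steps are tame, as are $\lambda^{\pm1}$, and
\begin{equation}\label{eq:lambda}
\lambda\le2\cdot4^G,\qquad\text{with}\quad\lambda\le2\cdot4^{-G}\ \text{ after $G$ fast steps in stage $t$}.
\end{equation}
The number of terminal pieces of stage $t$, in all chambers together, is at most
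\begin{equation}\label{eq:count}
C_n\eps^{-2}C^G\sigma^{-20G}\le C_n\sigma^{-23G}.
\end{equation}

\smallskip\noindent\emph{The roots.}
Write $v_*$ for the $(\nu-100)$th smallest of the $v_i$, and mark data belonging to a root by a circle. Each root will come from \emph{affine data}: forms, and a function $B^\circ$, that are affine in $(x',u)$. For $t=0$ the root is given by these data, and we put $\psi=0$. For $t\ge1$ the root is obtained from them by replacing the distinguished floor $p^\circ$ with
\begin{equation}\label{eq:cut}
p^\circ-\Lambda\psi,\qquad\psi=\max(v_*^\circ-p^\circ-\Lambda,\,0).
\end{equation}
The function $\psi$ does not depend on $u$, so this is again a floor. The replacement only shrinks the body and the collar, and it does not increase $N$.

The data of a descendant are obtained from those of its root by linear formulas. Setting $\psi=0$ in these formulas gives its \emph{affine version}. The territory of the affine version is a subset of the $(x',u)$ space $\R^{m+1}$. Let $\Omega$ be the set of differences of its points, and let $\Xi$ be the set of differentials of the affine forms, together with their negatives. Then $\Omega$ lies in the unit ball and the elements of $\Xi$ are tame. For a set $A$ of vectors put $|A|_j=\sup|a_1\wedge\dots\wedge a_j|$, over $a_i\in A$.

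We shall arrange that the affine data of each root satisfy
\begin{equation}\label{eq:root}
|\Omega^\circ|_{100}\le C\sigma^{100G},\qquad\text{and if $t\ge1$,}\quad|\cdot|_{\Delta^\circ}\le\Lambda^2\text{ on their territory}.
\end{equation}
For $t=0$ this holds because $\diam\Pi\le C\eps$ in $\R^{m+1}$.

Suppose that $t\ge1$. On the territory of the root we have $\Lambda\psi<p^\circ\le\Lambda^2$, so
\begin{equation}\label{eq:vstar}
v_*^\circ<3\Lambda.
\end{equation}
For any descendant in this stage, and also for its affine version,
\begin{equation}\label{eq:v}
v_i=\mu(v_i^\circ+\beta),\qquad\mu^{\pm1}\text{ tame},\qquad|\beta|\le C^G\Lambda^2\le\Lambda/4.
\end{equation}
The last bound holds on the territory of the root, and for the affine version it holds on the territory of the affine data. Indeed, $\beta$ is a combination of the forms of the root with tame coefficients.

\smallskip\noindent\emph{The end of a stage.}
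Put $d=M-100=m-98$. We use two facts about bounded symmetric sets $\Omega,\Xi\subset\R^{m+1}$ contained in balls of radii $1$ and $R\ge1$:
\begin{gather}
\vol(\conv\Omega+\conv\Xi)\le CR^{m+1}\big(|\Omega|_{100}+|\Xi|_d\big),\label{eq:mixed}\\
|\Omega|_{100}\,|\Xi|_d\le CR^{m+1}\sup\{|\xi\cdot a|:\xi\in\Xi,\ a\in\Omega\}.\label{eq:dual}
\end{gather}
For the first, enclose the two sets in boxes adapted to their John ellipsoids. The volume is then at most $C\sum_j|\Omega|_j|\Xi|_{m+1-j}$, and in each term either $j\ge100$ or $m+1-j\ge d$. For the second, note that $100+d>m+1$. So the span of the $100$ longest axes of the first ellipsoid meets the span of the $d$ longest axes of the second. The product of the $100$th semiaxis of the first and the $d$th of the second is therefore at most $C$ times the supremum, which gives \eqref{eq:dual}.

There are three kinds of terminal piece.

(i) If it has had $G$ fast steps, we retire its value.

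(ii) If it has had $G$ flat steps, we also retire its value. The matrix of a flat step has $k=200$ columns of size $C\sigma$. So its $d$th exterior power has norm at most $C\sigma^{100}$. Since territories are nested, \eqref{eq:root} gives
\begin{equation}\label{eq:thin}
|\Omega|_{100}+|\Xi|_d\le C^G\sigma^{100G}.
\end{equation}

(iii) Suppose that it has had $500G$ small steps. On the territory of its affine version,
\[
|\cdot|_\Delta\le(C\sigma)^{500G}C^{2G}\le\sigma^{480G}.
\]
If $|\Omega|_{100}>\sigma^{200G}$, then \eqref{eq:dual} and \eqref{eq:root} again give \eqref{eq:thin}, and we retire its value. Otherwise its affine version satisfies \eqref{eq:root} for stage $t+1$. We then use this version as the affine data of a new root, and retire the difference between the values of the terminal piece and the new root. We call such a difference a \emph{remainder}.

We must check that this last replacement is legitimate. The next value of $\Lambda$ is $\Lambda^2$. So on the territory of the new root, the affine version of $v_*$ is less than $3\Lambda^2$ by \eqref{eq:vstar}. If $t\ge1$, then \eqref{eq:v} gives $v_*^\circ<\Lambda$ there, and the old $\psi$ vanishes. Thus the terminal piece agrees with its affine version on this territory. Consequently the body and collar of the new root lie in those of the terminal piece, and the function $B_\Delta$ is the same on them.

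\subsection{The mass of the retired functions}

\begin{lemma}\label{lem:retired}
Every function $w$ retired in stage $t$ satisfies $\mass\,\D(w)\le C_n\sigma^{45G}$.
\end{lemma}

\begin{proof}
The function $w$ is described by at most $C_n$ height functions with at most $C_n$ affine pieces. By Lemma \ref{lem:crude} it suffices to estimate the weight of a face $(F,\xi_1,\dots,\xi_r)$. We subdivide so that the order of the $v_i^\circ$ is constant on $F$.

The weight is the volume of $F+\sum[0,\xi_j]$. We bound it by projecting to the space $\R^{m+1}$ of $(x',u)$ and to each of the other coordinate axes. The set $F$ has width at most $6$ in every coordinate, and at most $4\eps$ in each $x_i''$. The components of the $\xi_j$ are tame in $(x',u)$, at most $2+\lambda$ in $x''$, and at most $2$ in $x'''$. By \eqref{eq:lambda}, the coordinates for which we have no better information contribute a total factor of at most
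\begin{equation}\label{eq:trivial}
C_nC^G4^{G\nu}\le C_nC^G\sigma^{-50G}.
\end{equation}

Only three kinds of defining function depend on $x_i''$. One is $v_i$. Another is the wall $x_i''=\kappa$, whose height function has slope $\eps$. The rest depend on it through the terms \eqref{eq:cut} of this stage or the next, and this dependence contributes at most $C^G\Lambda$ to any component.

If $t\ge1$, then \eqref{eq:vstar} and \eqref{eq:v} show that the $\nu-100$ smallest $v_i^\circ$ satisfy $|v^\circ_i|\le3\Lambda$ on $F$. For these indices the wall $x_i''=\kappa$ is not active, and we replace the coordinate $x_i''$ by $-v_i^\circ/\lambda^\circ$. This is a shear of rank one and norm at most $C_nC^G$. In each new coordinate $F$ has width at most $C^G\Lambda$, and \eqref{eq:trivial} remains valid. We use these coordinates in Cases 1 and 2.

\smallskip\noindent\emph{Case 1: $w$ is of kind \textup{(i)}.}
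If $t=0$, consider all the coordinates $x_i''$. If $t\ge1$, consider the $\nu-100$ new coordinates. In each of them the width of $F$ and the components of the $\xi_j$ are at most $C4^{-G}$, by \eqref{eq:lambda}. The other coordinates contribute at most $C_nC^G$, since $\lambda\le1$. The weight is therefore at most
\[
C_nC^G4^{-G(\nu-100)}\le C_nC^G\sigma^{50G}.
\]

\smallskip\noindent\emph{Case 2: $w$ is a remainder, or $\psi$ is not identically zero near $F$.}
We claim that $v_*>0$ on $F$, both for the terminal piece and for its affine version. If $\psi$ is not identically zero near $F$, then $v_*^\circ\ge\Lambda$ on $F$, and \eqref{eq:v} gives the claim. Otherwise $w$ is a remainder, and the terminal piece agrees with its affine version near $F$. Since $w$ does not vanish identically near $F$, neither does the function $\psi$ of the new root. Hence $v_*\ge p+\Lambda^2>0$ on $F$.

If $t=0$, the claim says that at least $101$ of the $v_i$ are not active. In the corresponding coordinates the width of $F$ and the components of the $\xi_j$ are at most $4\eps$. This gives a factor $C_n\eps^{101}\le C_n\sigma^{100G}$.

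If $t\ge1$, take the index $i$ with $v_i^\circ=v_*^\circ$. Neither $v_i$ nor the wall $x_i''=\kappa$ is active. So in the $i$th new coordinate, the width of $F$ and the components of the $\xi_j$ are at most $C^G\Lambda\le\sigma^{100G}$.

With \eqref{eq:trivial}, the weight is in both cases at most $C_nC^G\sigma^{50G}$.

\smallskip\noindent\emph{Case 3: $w$ is the value of a piece satisfying \eqref{eq:thin}, and $\psi=0$ near $F$.}
Near $F$ the forms of the cell are affine in $(x',u)$. Each variable in $x''$ or $x'''$ has at most one active wall. When it has one, subtract an affine function of $(x',u)$ from the variable so that this wall becomes a coordinate hyperplane. The linear parts of these functions lie in the span of $du$ and $dB_\Delta$. So the change of coordinates is a shear of rank at most $2$ and norm at most $C_nC^G/\eps$.

In the new coordinates, each $\xi_j$ either belongs to $\Xi$ or has no component in $(x',u)$. By Lemma \ref{lem:crude}, \eqref{eq:mixed}, \eqref{eq:thin} and \eqref{eq:trivial}, the weight is at most
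\[
C_nC^G\eps^{-4}\sigma^{100G}\sigma^{-50G}\le C_nC^G\sigma^{46G}.
\]

These cases are exhaustive, and $C^G\le\sigma^{-G}$.
\end{proof}

\subsection{Conclusion}

\begin{proof}[Proof of Proposition \ref{prop:well}]
By \eqref{eq:count} and Lemma \ref{lem:retired}, the retired functions from all chambers and stages satisfy
\begin{equation}\label{eq:total}
\sum\mass\,\D(w)\le C_n\sum_t\sigma^{22\cdot2^tG_0}\le C_n\eps^{20}.
\end{equation}
They are supported in $1\le u\le2$, so $\|w\|_{L^1}\le\mass\,\D(w)$, and their sum converges in $L^1$.

The value of a root created at the end of stage $t$ has $L^1$ norm at most $C_n\sigma^{200G}$, by \eqref{eq:root}. By \eqref{eq:count}, the sum of these values tends to zero in $L^1$ as $t\to\infty$. Hence the epigraphs obtained at the ends of the stages converge in measure to a set $X$. The function $\one_X-\one_{\{u>2\}}$ is the sum of all retired functions and the contributions of the harmless chambers.

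As a limit of epigraphs, $X$ is the epigraph of a function $f:\R^n\to[1,2]$, up to a null set. By \eqref{eq:monotone}, $f=1$ for $\|x\|<\frac12$ and $f=2$ for $\|x\|>3$.

Put $a=\eps^{12/n}$ and $g(x)=f(x/a)-2$, and transform all the polyhedral functions accordingly. Each of their cycles is a sum of products of an $(n-i)$-dimensional set of points and an $i$-dimensional set of slopes. The transformation multiplies the mass of such a product by $a^{n-2i}$. So \eqref{eq:total} becomes at most $C_na^{-n}\eps^{20}=C_n\eps^8$.

In a harmless chamber, the slopes have components at most $2$ in the near variables and at most $\eps$ in the far ones. Before the transformation, a product as above therefore has mass at most $C_n\eps^{\max(i-m-\nu,\,0)}$. Since $\eps\le a^2$, its mass afterwards is at most
\[
C_na^{n-2(m+\nu)}\le C_na^{n/3}=C_n\eps^4.
\]
There are at most $3^n\eps^{-2}$ chambers, so the total mass is at most $C_n\eps^2$. As $G_0\to\infty$, both this bound and $a$ tend to zero.
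\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We may assume that $K$ is not empty. Since it is nowhere dense, there is a bounded sequence of distinct points $x_l\notin K$ whose set of accumulation points is $K$. Choose $\eta_l\le2^{-l}l^{-n}$ so small that the cubes $\{\|x-x_l\|\le\eta_l\}$ are disjoint. Let $g_l$ be given by Proposition \ref{prop:well} for $\eta_l$, and put
\[
f(x)=\sum_ll\,g_l(x-x_l).
\]
Multiplying $u$ by $l$ multiplies the mass of a polyhedral cycle by at most $l^n$. Since the cubes are disjoint, $f$ has an expansion \eqref{eq:series} of total mass at most $\sum2^{-l}$. By Lemma \ref{lem:series}, $f$ is MA. Finally, $f=-l$ near $x_l$, and every neighborhood of a point of $K$ contains infinitely many of the $x_l$.
\end{proof}

\end{document}
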